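\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title[$\spt(n,N)$ as an antiderivative of $p(n,N)$]{The finite smallest parts function as an antiderivative of $p(n,N)$, and its congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p(n,N)$ count the partitions of $n$ into parts at most $N$, and let $\spt(n,N)$ count their smallest parts. For fixed $N$ both are quasi-polynomials in $n$. We prove that the derivative of $\spt(n,N)$ is exactly $p(n,N)$. This is the first case of a linear differential identity between finite rank and crank moments of every order. We then answer three questions on congruences raised by Dixit, Eyyunni, Maji and Sood. First, the Kronholm--Rehmert congruence modulo $N^{\alpha}$ has a counterpart for $\spt(n,N)$, which holds modulo $N^{2\alpha-1}$; the exponent is exact for primes $N\geq5$. Second, for every $N\geq2$ the finite rank, crank and spt-crank explain congruences to every modulus. Third, Andrews' congruences modulo $5$, $7$ and $13$ fail for every fixed $N$, and no congruence modulo a prime $\ell\geq5$ holds along any line on which $N/n$ tends to a limit strictly between $0$ and $1$.
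\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}

It has been known since Cayley and Sylvester that $p(n,N)$, the number of partitions of $n$ into parts at most $N$, is a quasi-polynomial in $n$. That is, it agrees with a polynomial on each residue class to a suitable modulus. A much younger function is $\spt(n)$, the total number of smallest parts in the partitions of $n$. Andrews \cite{andrews08} expressed it through the second rank moment and proved that
\begin{equation}\label{andcong}
\begin{gathered}
\spt(5n+4)\equiv0\pmod 5,\qquad \spt(7n+5)\equiv0\pmod 7,\\
\spt(13n+6)\equiv0\pmod{13}.
\end{gathered}
\end{equation}
Dixit, Eyyunni, Maji and Sood \cite{dems} brought the two subjects together by introducing $\spt(n,N)$, along with a finite rank and a finite crank. We use the following notation.
\begin{itemize}
\item $(A)_n:=(1-A)(1-Aq)\cdots(1-Aq^{n-1})$, with $(A)_0:=1$;
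\item $\spt(n,N)$: the total number of smallest parts in the partitions counted by $p(n,N)$;
\item $L:=\operatorname{lcm}(1,2,\dots,N)$ and $T:=N(N+1)/2$;
\item $\ell$: a prime, and $v_\ell$: the $\ell$-adic valuation;
\item $\deg F$: the degree in $q$ of the numerator of a rational function $F$ minus that of its denominator.
\end{itemize}

The finite crank and rank are statistics on signed vector partitions. By \cite[Theorems 2.2 and 2.3]{dems}, their generating functions, with the empty partition included, are
\begin{equation}\label{CR}
C_N(z;q):=\frac{(q)_N}{(zq)_N(z^{-1}q)_N},\qquad
R_N(z;q):=\sum_{k=0}^N\frac{q^{k^2}(q^{N-k+1})_k}{(zq)_k(z^{-1}q)_k}.
\end{equation}
Both equal $1/(q)_N$ at $z=1$. The moments $M_{k,N}(n)$ and $N_{k,N}(n)$ are the coefficients of $q^n$ in
\begin{equation}\label{moments}
\mathcal M_k(q):=(z\partial_z)^kC_N(z;q)\big|_{z=1},\qquad
\mathcal N_k(q):=(z\partial_z)^kR_N(z;q)\big|_{z=1}.
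\end{equation}
In particular $M_{0,N}(n)=p(n,N)$. The finite form of Andrews' identity \cite[Theorem 2.4]{dems} reads
\begin{equation}\label{finspt}
\spt(n,N)=\tfrac12\left(M_{2,N}(n)-N_{2,N}(n)\right).
\end{equation}

All these functions are quasi-polynomials in $n$ with period $L$. We differentiate a quasi-polynomial by differentiating the polynomial attached to each residue class. Our main result is a relation between the two basic functions of the theory which seems not to have been noticed.

\begin{theorem}\label{main}
For every $N\in\mathbb N$,
\begin{equation*}
\frac{d}{dn}\spt(n,N)=p(n,N).
\end{equation*}
\end{theorem}

Thus, on each residue class modulo $L$, the polynomial for $\spt(n,N)$ is determined by that for $p(n,N)$ and a single value. Comparing only the leading coefficients gives the estimate $\spt(n,N)\sim n^N/(N!)^2$ of \cite{dems}.

\begin{example}\label{ex3}
For $N=3$, four of the six residue classes are as follows. Here $d/dn=\frac16\,d/dk$.
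\begin{equation*}
\begin{array}{c|cccc}
n&6k-3&6k-2&6k-1&6k\\ \hline
p(n,3)&3k^2&3k^2+k&3k^2+2k&3k^2+3k+1\\
\spt(n,3)&6k^3-1&6k^3+3k^2&6k^3+6k^2&6k^3+9k^2+6k
\end{array}
\end{equation*}
\end{example}

\begin{remark}
An approximate form of Theorem \ref{main} is visible for the unrestricted functions. Hold the Kloosterman sum fixed and differentiate the $c$th term of the exact formula of Ahlgren and Andersen \cite{aa} for $\spt(n)$. One obtains the $c$th term of Rademacher's series for $p(n)$, plus a term which decays exponentially in $\sqrt n/c$. For the finite analogues there is no error term.
\end{remark}

Atkin and Garvan \cite{ag} found relations between the ordinary rank and crank moments from a partial differential equation. In the finite theory, the crank moments determine each rank moment of order $2k$ up to a quasi-polynomial of degree at most $2k-2$, however large $N$ is.

\begin{theorem}\label{rankcrank}
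For all $N,k\in\mathbb N$,
\begin{equation*}
\frac{d^{2k-1}}{dn^{2k-1}}N_{2k,N}(n)=\sum_{i=0}^{k}\frac{(-1)^i(2k)!}{i!\,(2k-2i)!}\,\frac{d^{2k-1-i}}{dn^{2k-1-i}}M_{2k-2i,N}(n).
\end{equation*}
\end{theorem}

By \eqref{finspt}, Theorem \ref{main} is the case $k=1$. Eyyunni, Maji and Sood \cite{ems} proved the inequality $M_{2k,N}(n)>N_{2k,N}(n)$ conjectured in \cite{dems}, and asked for the asymptotic behavior of these moments and their difference. This also follows from our proof.

\begin{corollary}\label{asym}
Define $h_k$ by $\sum_{k\geq0}h_kx^k=\prod_{i=1}^N(1-x/i^2)^{-1}$. For fixed $N,k\in\mathbb N$, as $n\to\infty$,
\begin{equation*}
M_{2k,N}(n)\sim\frac{(2k)!\,h_k\,n^{N+2k-1}}{N!\,(N+2k-1)!},\qquad
M_{2k,N}(n)-N_{2k,N}(n)\sim\frac{(2k)!\,h_{k-1}\,n^{N+2k-2}}{N!\,(N+2k-2)!}.
\end{equation*}
\end{corollary}

\section{New results on congruences for $p(n,N)$ and $\spt(n,N)$}\label{new}

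Congruences for $p(n,N)$ have been studied extensively by Kronholm and his collaborators \cite{bek,ekl,kronholm}. A theorem of Kronholm and Rehmert (see \cite[Equation (2.1)]{dems}) states that, for $N$ an odd prime, $\alpha,k\geq1$ and $1\leq j\leq(N-1)/2$,
\begin{equation}\label{KR}
p(LN^{\alpha-1}k-jN,N)\equiv0\pmod{N^\alpha}.
\end{equation}
The last section of \cite{dems} poses three questions on congruences.
\begin{enumerate}
\item[(A)] Does $\spt(n,N)$ satisfy a congruence like \eqref{KR}?
\item[(B)] Do the finite rank and crank explain any congruences for $p(n,N)$?
\item[(C)] Can Andrews' congruences \eqref{andcong} be refined to $\spt(n,N)$?
\end{enumerate}
We take them in order.

Kronholm's congruences reflect the vanishing of the quasi-polynomial $p(n,N)$ at $n=-1,\dots,-(T-1)$. The quasi-polynomial $\spt(n,N)$ vanishes at $n=-1,\dots,-(N-1)$, and by Theorem \ref{main} these are multiple zeros. This gives congruences to the square of the expected modulus.

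\begin{theorem}\label{super}
Let $1\leq j\leq N-1$ and $k\geq1$. Then $k^2$ divides $L^2\spt(Lk-j,N)$. Consequently, for every $M\in\mathbb N$,
\begin{equation*}
\spt(L^2Mk-j,N)\equiv0\pmod{M^2},
\end{equation*}
and in this congruence $L^2$ may be replaced by $L$ if $\gcd(M,L)=1$.
\end{theorem}

For prime $N$ we can use the same common difference as in \eqref{KR}, and we can find the exact power of $N$.

\begin{theorem}\label{KRspt}
Let $N$ be an odd prime, $\alpha,k\geq1$ and $1\leq j\leq N-1$. Then
\begin{equation*}
\spt(LN^{\alpha-1}k-j,N)\equiv0\pmod{N^{2\alpha-1}}.
\end{equation*}
If $N\geq5$ and $N\nmid k$, the left-hand side is not divisible by $N^{2\alpha}$.
\end{theorem}

The shift $jN$ of \eqref{KR} cannot be kept, since $\spt(6k-3,3)=6k^3-1$.

For Question (B) we consider three more statistics besides those in \eqref{CR}. The first is the spt-crank of Andrews, Garvan and Liang \cite{agl}, restricted to the $S_N$-partitions of \cite{dems}. Its generating function is
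\begin{equation}\label{sptcrank}
S_N(z;q):=\sum_{k=1}^N\frac{q^k(q^{k+1})_{N-k}}{(zq^k)_{N-k+1}(z^{-1}q^k)_{N-k+1}}.
\end{equation}
The other two involve only ordinary partitions into parts at most $N$, with no signs. One is the number of parts. For the other, write the parts in non-increasing order and mark one smallest part. The \emph{balance} is the number of parts before the marked one minus the number after it. The respective generating functions are
\begin{equation}\label{ordinary}
\frac1{(zq)_N}\qquad\text{and}\qquad\sum_{k=1}^N\frac{q^k}{(1-z^{-1}q^k)(zq^k)_{N-k+1}}.
\end{equation}
The objects of size $n$ have total weight $p(n,N)$ for the rank, the crank and the number of parts. They have total weight $\spt(n,N)$ for the spt-crank and the balance.

\begin{theorem}\label{dyson}
Let $M\geq2$, and let $u\in\mathbb N$ satisfy $\ell^{v_\ell(u)+1}>2N$ for every prime $\ell\mid M$. Let $\sigma$ be any of the five statistics. If $n\geq1$ and
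\begin{equation*}
n\equiv-j\pmod{MuL}\quad\text{for some }1\leq j\leq N-1,
\end{equation*}
then $\lfloor\sigma/u\rfloor\bmod M$ divides the objects of size $n$ into $M$ classes of equal total weight. For the crank and the number of parts, the range may be enlarged to $1\leq j\leq T-1$.

If $N$ is an odd prime and $M$ is a power of $N$, the same conclusions hold with $u=1$ for the rank, the crank and the spt-crank.
\end{theorem}

In particular, the finite rank and crank themselves explain congruences modulo every power of $\ell$, whenever $\ell>2N\geq4$ or $\ell=N$ is odd. Statistics which explain congruences for $p(n,N)$ modulo primes were found earlier by Breuer, Eichhorn and Kronholm \cite{bek} and by Eichhorn, Kronholm and Larsen \cite{ekl}. Our statement on the number of parts is closest to the latter work.

\begin{example}\label{excrank}
Take $N=2$, $M=5$, $u=1$ and $n=9$. The coefficient of $q^9$ in $C_2(z;q)$ is
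\begin{equation*}
1-(z^2+z^{-2})+2(z^3+z^{-3})-(z^4+z^{-4})+(z^6+z^{-6})+(z^9+z^{-9}).
\end{equation*}
Each class of exponents modulo $5$ has total weight $1$, and $p(9,2)=5$.
\end{example}

The answer to Question (C) is negative. We first keep $N$ fixed.

\begin{theorem}\label{fixedN}
Suppose that $\spt(An+B,N)\equiv0\pmod\ell$ for all large $n$, where $A\geq1$. Then every integer $d$ with $N/2<d\leq N$ and $\gcd(d,\ell A)=1$ satisfies
\begin{equation*}
d^2\equiv2B+T\pmod\ell.
\end{equation*}
\end{theorem}

\begin{corollary}\label{noandrews}
For every $N\in\mathbb N$, each congruence in \eqref{andcong} fails infinitely often when $\spt(\,\cdot\,)$ is replaced by $\spt(\,\cdot\,,N)$. Moreover, fix $\ell\geq5$, and let $A_N$ be the least $A$ for which some congruence $\spt(An+B,N)\equiv0\pmod\ell$ holds. Then, as $N\to\infty$,
\begin{equation*}
\left(\frac{\ell-3}{2(\ell-1)}-o(1)\right)N\leq\log A_N\leq(1+o(1))N.
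\end{equation*}
\end{corollary}

One might still hope for a refinement in which $N$ grows with $n$. Our last theorem rules this out on every line of slope strictly between $0$ and $1$. For $p(n,N)$ it is a counterpart, valid for all primes, of Radu's theorem \cite{radu} that $p(An+B)$ is never identically zero modulo $2$ or $3$.

\begin{theorem}\label{rays}
Let $a>c>0$ and $b,e$ be integers. The sequence $p(ak+b,ck+e)$ is not eventually periodic in $k$ modulo any prime. The sequence $\spt(ak+b,ck+e)$ is not eventually periodic in $k$ modulo any prime $\ell\geq5$.
\end{theorem}

When $c\geq a$, the difference $\spt(ak+b)-\spt(ak+b,ck+e)$ is eventually constant. Any congruence on such a line is therefore just a congruence for $\spt(n)$.

Section \ref{prelim} records the known results that we need. In Section \ref{secmain} we expand $R_N/C_N$ at an arbitrary root of unity and deduce the results of Section \ref{intro}. Sections \ref{secsuper}, \ref{secdyson} and \ref{secnone} treat Questions (A), (B) and (C) respectively. Section \ref{cr} lists what remains open.

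\section{Preliminaries}\label{prelim}

Classifying partitions by their smallest part gives
\begin{equation}\label{sptgf}
\sum_{n\geq1}\spt(n,N)q^n=S_N(1;q)=\frac1{(q)_N}\sum_{k=1}^N\frac{q^k(q)_{k-1}}{1-q^k}.
\end{equation}
The second proof of \cite[Theorem 2.4]{dems} starts from a specialization of Watson's transformation. One side of it is $(q)_NR_N(z;q)$, by Andrews' partial fraction expansion \cite[Theorem 2.1]{andpar}. It therefore states that
\begin{equation}\label{watson}
R_N(z;q)=C_N(z;q)\sum_{k=0}^N\frac{(z)_k(z^{-1})_kq^k}{(q)_k},
\end{equation}
or equivalently,
\begin{equation}\label{RCS}
R_N(z;q)=C_N(z;q)+(1-z)(1-z^{-1})S_N(z;q).
\end{equation}
The $q$-Chu--Vandermonde sum \cite[(II.6)]{gr}, with lower parameter $0$, gives
\begin{equation}\label{chu}
\sum_{k=0}^m\frac{(q^{-m})_k(q^m)_kq^k}{(q)_k}=q^{m^2}\qquad(m\geq0).
\end{equation}

The functions $C_N$ and $1/(zq)_N$ have degree $-T$. The $k$th terms of the sums in \eqref{sptcrank} and \eqref{ordinary} have degree $-(k+(k+1)+\dots+N)$. Hence these sums, and $R_N$ by \eqref{RCS}, have degree at most $-N$. Applying $z\partial_z$ does not increase the degree. So the functions \eqref{moments} have negative degree, and their poles are $L$th roots of unity.

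The next lemma is Sylvester's decomposition into waves.

\begin{lemma}\label{waves}
Let $F(q)=\sum_{n\geq0}f(n)q^n$ be a rational function whose poles $\zeta$ are roots of unity, with $\deg F\leq-\delta\leq-1$. Then $f$ is a quasi-polynomial, and for $i\geq0$,
\begin{equation}\label{wave}
\frac{d^i}{dn^i}f(n)=\sum_\zeta\zeta^{-n}\Res_{t=0}\,t^ie^{nt}F(\zeta e^{-t}).
\end{equation}
This quasi-polynomial satisfies $f(-j)=0$ for $1\leq j\leq\delta-1$.
\end{lemma}

\begin{proof}
For $n>-\delta$, the function $F(q)q^{-n-1}$ is $O(q^{-2})$ at infinity, so its finite residues sum to zero. The residue at $0$ is $f(n)$ if $n\geq0$, and is $0$ if $n<0$. Putting $q=\zeta e^{-t}$ at the other poles gives the case $i=0$ and the last assertion. Each residue in \eqref{wave} is a polynomial in $n$, and $\zeta^{-n}$ is constant on residue classes. Differentiation thus inserts a factor $t$.
\end{proof}

Finally, for Theorem \ref{rays} we need a result of Bringmann \cite{bringmann}; see also \cite{ono}. The series
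\begin{equation}\label{mock}
\sum_{n\geq0}\bigl(12\spt(n)+(24n-1)p(n)\bigr)q^{24n-1}
\end{equation}
is the holomorphic part of a harmonic Maass form of weight $3/2$ and level $576$, whose non-holomorphic part is supported on the exponents $-m^2$, $m\in\mathbb Z$.

\section{Proofs of Theorems \ref{main} and \ref{rankcrank} and of Corollary \ref{asym}}\label{secmain}

In this section $\zeta$ is a root of unity of order $d$, and $s,t$ are indeterminates. We put
\begin{equation}\label{subst}
q=\zeta e^{-t},\qquad z=e^{st}.
\end{equation}
The sum in \eqref{watson} can then be continued to infinity as a formal series in $t$, in the manner of Habiro \cite{habiro}. The result does not depend on $\zeta$.

\begin{lemma}\label{gauss}
The term $U_k:=(z)_k(z^{-1})_kq^k/(q)_k$ lies in $t^{\lceil k/d\rceil}\mathbb C[s][[t]]$, and
\begin{equation}\label{gausseq}
\sum_{k=0}^\infty U_k=e^{-s^2t}.
\end{equation}
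\end{lemma}

\begin{proof}
The factor $1-z^{\pm1}q^i=1-\zeta^ie^{(\pm s-i)t}$ lies in $\mathbb C[s][[t]]$, and it is divisible by $t$ when $d\mid i$. There are $\lceil k/d\rceil$ such $i$ with $0\leq i\leq k-1$. On the other hand, $(q)_k$ is $t^{\lfloor k/d\rfloor}$ times a unit of $\mathbb C[[t]]$. Since $2\lceil k/d\rceil-\lfloor k/d\rfloor\geq\lceil k/d\rceil$, the first assertion follows. In particular, the coefficient of each power of $t$ on either side of \eqref{gausseq} is a polynomial in $s$.

Now let $s=m$ be a positive multiple of $d$. Then $z=q^{-m}$, so the sum terminates. By \eqref{chu} it equals $q^{m^2}=e^{-m^2t}$. The polynomials therefore agree at infinitely many points, and hence identically.
\end{proof}

Since $(1-z)(1-z^{-1})=-s^2t^2+O(s^4)$, the coefficient of $s^2$ in \eqref{gausseq} gives
\begin{equation}\label{euler}
\sum_{k=1}^\infty\frac{q^k(q)_{k-1}}{1-q^k}=\frac1t\qquad\text{in }\mathbb C((t)).
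\end{equation}

\begin{remark}
The series in \eqref{euler} is the derivative at $x=1$ of $-\sum_{k\geq1}q^k(x)_k/(1-q^k)$. This is Euler's interpolation series for the logarithm \cite{kva}. For $0<|q|<1$ it converges to a different function. Its formal agreement with the logarithm near $q=1$ is known; see \cite{alb}.
\end{remark}

\begin{lemma}\label{key}
Under \eqref{subst} we have $C_N(z;q)\in t^{-\lfloor N/d\rfloor}\mathbb C[[s,t]]$ and
\begin{equation}\label{keyeq}
R_N(z;q)-e^{-s^2t}C_N(z;q)\in t\,\mathbb C[[s,t]].
\end{equation}
\end{lemma}

\begin{proof}
Let $1\leq i\leq N$. If $d\nmid i$, the three factors $1-q^i$ and $1-z^{\pm1}q^i$ are units of $\mathbb C[[s,t]]$. If $d\mid i$, each is $t$ times a unit, because $i\mp s$ is invertible. This proves the first assertion.

By \eqref{watson} and \eqref{gausseq}, the left-hand side of \eqref{keyeq} equals $-C_N(z;q)\sum_{k>N}U_k$. For $k>N$ we have $\lceil k/d\rceil\geq\lfloor N/d\rfloor+1$, so Lemma \ref{gauss} finishes the proof.
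\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{rankcrank}]
By \eqref{moments} and the symmetry $z\leftrightarrow z^{-1}$,
\begin{equation*}
C_N(e^{st};q)=\sum_{k\geq0}\mathcal M_{2k}(q)\frac{(st)^{2k}}{(2k)!},\qquad
R_N(e^{st};q)=\sum_{k\geq0}\mathcal N_{2k}(q)\frac{(st)^{2k}}{(2k)!}.
\end{equation*}
Take the coefficient of $s^{2k}$ in \eqref{keyeq} and multiply it by $(2k)!/t$. This shows that
\begin{equation*}
t^{2k-1}\mathcal N_{2k}(\zeta e^{-t})-\sum_{i=0}^k\frac{(-1)^i(2k)!}{i!\,(2k-2i)!}\,t^{2k-1-i}\mathcal M_{2k-2i}(\zeta e^{-t})
\end{equation*}
has no pole at $t=0$. Multiply by $\zeta^{-n}e^{nt}$, take the residue at $t=0$, and sum over all $L$th roots of unity $\zeta$. By \eqref{wave}, the result is Theorem \ref{rankcrank}. For $k=1$ it reads
\begin{equation*}
\frac d{dn}N_{2,N}(n)=\frac d{dn}M_{2,N}(n)-2p(n,N),
\end{equation*}
which is Theorem \ref{main} by \eqref{finspt}.
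\end{proof}

\begin{proof}[Proof of Corollary \ref{asym}]
Let $H(s)=\sum_{k\geq0}h_ks^{2k}$. For $\zeta=1$, the definition of $C_N$ and \eqref{keyeq} give
\begin{equation*}
C_N=\frac{H(s)}{N!}\,t^{-N}+O(t^{1-N}),\qquad C_N-R_N=\frac{s^2H(s)}{N!}\,t^{1-N}+O(t^{2-N}).
\end{equation*}
The leading terms of $\mathcal M_{2k}(e^{-t})$ and $(\mathcal M_{2k}-\mathcal N_{2k})(e^{-t})$ are therefore
\begin{equation*}
\frac{(2k)!\,h_k}{N!}\,t^{-N-2k}\qquad\text{and}\qquad\frac{(2k)!\,h_{k-1}}{N!}\,t^{1-N-2k}.
\end{equation*}
By Lemma \ref{key}, the poles at $\zeta\neq1$ have smaller order. Now apply \eqref{wave}.
\end{proof}

\section{An analogue of the Kronholm--Rehmert congruence for $\spt(n,N)$}\label{secsuper}

Fix $1\leq j\leq N-1$. Let $f$ and $g$ be the polynomials with
\begin{equation*}
f(k)=p(Lk-j,N),\qquad g(k)=\spt(Lk-j,N)\qquad(k\geq1).
\end{equation*}
Both are integer-valued, and $f$ has degree at most $N-1$. Lemma \ref{waves} gives $f(0)=g(0)=0$. Hence, by Theorem \ref{main},
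\begin{equation}\label{integral}
g(x)=L\int_0^xf(y)\,dy,\qquad g'(0)=0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{super}]
There are integers $c_i$ such that
\begin{equation*}
g(x)=\sum_{i=1}^Nc_i\binom xi=x\sum_{i=1}^N\frac{c_i}i\binom{x-1}{i-1}.
\end{equation*}
Insert Vandermonde's identity $\binom{x-1}{i-1}=\sum_{m=0}^{i-1}\binom xm\binom{-1}{i-1-m}$. The terms with $m=0$ contribute $xg'(0)=0$. Thus
\begin{equation*}
g(x)=x^2\sum_{1\leq m<i\leq N}\frac{(-1)^{i-1-m}c_i}{im}\binom{x-1}{m-1}.
\end{equation*}
Each denominator $im$ divides $L^2$, so $k^2\mid L^2g(k)$. The two congruences follow on replacing $k$ by $LMk$ and by $Mk$.
\end{proof}

For Theorem \ref{KRspt} we need the coefficients of $f$ modulo $N$.

\begin{lemma}\label{coeffs}
Let $N=\ell$ be an odd prime, and write $f(x)=\sum_{i=1}^{\ell-1}f_ix^i$. Then $v_\ell(f_1)=0$, and $v_\ell(f_i)\geq1$ for $i\geq2$. Moreover, $v_\ell(f_{\ell-1})=\ell-2$.
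\end{lemma}

\begin{proof}
Put $F(q)=1/(q)_\ell$, and note that $v_\ell(L)=1$. By \eqref{wave}, for $1\leq i\leq\ell-1$,
\begin{equation}\label{fi}
f_i=\frac{L^i}{i!}\sum_\zeta\zeta^{j}\Res_{t=0}\,t^ie^{-jt}F(\zeta e^{-t}).
\end{equation}
The roots of order $\ell$ are simple poles of $F$, so they contribute nothing.

Let $\zeta$ have order $d$ with $1<d<\ell$, and put $m=\lfloor\ell/d\rfloor\leq(\ell-1)/2$. Then $t^mF(\zeta e^{-t})$ is a product of factors $1/(1-\zeta^re^{-rt})$ with $d\nmid r$ and factors $t/(1-e^{-rt})$ with $d\mid r$, $r<\ell$. In the first case $1-\zeta^r$ divides $d$, so it is a unit at $\ell$. Hence all these factors, as well as $e^{-jt}$, have $\ell$-integral Taylor coefficients up to order $\ell-2$. The residue in \eqref{fi} is thus $\ell$-integral, and the roots of order $d$ contribute a multiple of $\ell$ to $f_i$.

It remains to consider $\zeta=1$. With $\varphi(t)=(t/2)/\sinh(t/2)$, its contribution is
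\begin{equation}\label{first}
\frac{L^i}{i!\,\ell!}\,[t^{\ell-1-i}]\;e^{(T/2-j)t}\prod_{r=1}^{\ell}\varphi(rt).
\end{equation}
The Taylor coefficients up to order $\ell-2$ are again $\ell$-integral, so \eqref{first} is a multiple of $\ell$ when $i\geq2$. Modulo $\ell$ and $t^{\ell-1}$, the product over $r$ is unchanged by $t\mapsto ct$ for every $c\in\mathbb F_\ell^\times$. It is therefore congruent to $1$. Since $\ell\mid T$, for $i=1$ the quantity \eqref{first} is congruent to
\begin{equation*}
\frac L{\ell!}\cdot\frac{(-j)^{\ell-2}}{(\ell-2)!}\not\equiv0\pmod\ell.
\end{equation*}
Finally, only $\zeta=1$ contributes to $f_{\ell-1}$, which equals $L^{\ell-1}/((\ell-1)!\,\ell!)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{KRspt}]
Write $N=\ell$. By \eqref{integral},
\begin{equation*}
g(x)=Lx^2\left(\frac{f_1}2+\frac{f_2}3x+\dots+\frac{f_{\ell-1}}{\ell}x^{\ell-2}\right).
\end{equation*}
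By Lemma \ref{coeffs}, the polynomial in parentheses has $\ell$-integral coefficients. If $\ell\geq5$, it is congruent modulo $\ell$ to the unit $f_1/2$. Hence $v_\ell(g(x))\geq2v_\ell(x)+1$ for every $x\in\mathbb N$, with equality if $\ell\geq5$. Take $x=\ell^{\alpha-1}k$.
\end{proof}

\section{Congruences explained by the finite rank and crank}\label{secdyson}

Let $X(z;q)$ be one of the five generating functions in \eqref{CR}, \eqref{sptcrank} and \eqref{ordinary}. At $z=1$ it has poles of high order. We show that they separate into simple poles when $z$ is a suitable root of unity.

\begin{lemma}\label{simple}
Let $z$ be a root of unity of order $h$. Every pole of $X(z;q)$ is an $hL$th root of unity. All the poles are simple if $h>2N$. They are also simple if $h=N$ is an odd prime and $X$ is $C_N$, $S_N$ or $R_N$.
\end{lemma}

\begin{proof}
The denominator of $X$ divides $D(q):=(zq)_N(z^{-1}q)_N$. The multiplicity of a root $\omega$ of $D$ is the number of $i\in\{\pm1,\dots,\pm N\}$ with $\omega^i=z$. This gives the first assertion.

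If $\omega^i=\omega^{i'}=z$ with $i>i'$, then $\omega^{i-i'}=1$, and so $z^{i-i'}=1$. Thus $h$ divides $i-i'$, which is at most $2N$. This gives the second assertion.

Now let $h=N$ be an odd prime. The case $i-i'=2N$ would give $z=\omega^N=\omega^{-N}$, contrary to $z^2\neq1$. So a multiple root $\omega$ of $D$ satisfies $\omega^N=1$ and $\omega\neq1$. The solutions of $\omega^i=z$ then form one non-zero class modulo $N$, so $\omega$ is exactly a double root. The numerator of $C_N$ contains the factor $1-q^N$. So does the numerator of each term of \eqref{sptcrank} with $k<N$, while the term with $k=N$ is regular at $\omega$. Hence $C_N$ and $S_N$ have at most a simple pole at $\omega$. By \eqref{RCS}, so does $R_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dyson}]
Let $z^{Mu}=1$ and $z^u\neq1$. The order $h$ of $z$ is divisible by $\ell^{v_\ell(u)+1}$ for some prime $\ell\mid M$, so $h>2N$. In the situation of the last assertion of the theorem, either $h=N$ or $h\geq N^2>2N$.

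In all cases Lemma \ref{simple} shows that $X(z;q)$ has only simple poles, at $MuL$th roots of unity. By \eqref{wave}, its coefficients form a periodic function with period $MuL$. This function vanishes at $-j$, by Lemma \ref{waves} and the degree bounds in Section \ref{prelim}. Hence $[q^n]X(z;q)=0$.

Let $w_r$ be the total weight of the objects of size $n$ with $\sigma\equiv r\pmod{Mu}$. We have shown that $\sum_rw_rz^r=0$ whenever $z^{Mu}=1$ and $z^u\neq1$. By Fourier inversion, $w_r$ depends only on $r$ modulo $u$. The class $\lfloor\sigma/u\rfloor\equiv i\pmod M$ has weight $w_{iu}+\dots+w_{iu+u-1}$, and this is independent of $i$.
\end{proof}

\section{Non-existence of finite analogues of Andrews' congruences}\label{secnone}

We begin with fixed $N$. The obstruction comes from the first term that is lost when \eqref{euler} is truncated.

\begin{proof}[Proof of Theorem \ref{fixedN}]
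Let $\zeta$ be a primitive $d$th root of unity, and put $q=\zeta e^{-t}$. The only multiple of $d$ in $[1,N]$ is $d$ itself, so
\begin{equation*}
\frac1{(q)_N}=\frac{\lambda}t\left(1+\gamma t+O(t^2)\right),\qquad
\frac1\lambda=d\prod_{i\neq d}(1-\zeta^i),\qquad
\gamma=\frac d2-\sum_{i\neq d}\frac{i\zeta^i}{1-\zeta^i}.
\end{equation*}
Here $i$ runs over $[1,N]$.

In \eqref{euler}, every term with $k>N$ is $O(t)$, except the one with $k=2d$. That term is $d^2/2+O(t)$, because $\prod_{i=1}^{d-1}(1-\zeta^i)=d$. Hence \eqref{sptgf} gives
\begin{equation*}
S_N(1;q)=\frac\lambda{t^2}\left(1+\beta(\zeta)t+O(t^2)\right),\qquad
\beta(\zeta):=\frac{d-d^2}2-\sum_{i\neq d}\frac{i\zeta^i}{1-\zeta^i}.
\end{equation*}
The pole at $\zeta$ therefore contributes $\lambda(n+\beta(\zeta))\zeta^{-n}$ to $\spt(n,N)$. From $x/(1-x)+x^{-1}/(1-x^{-1})=-1$ we obtain
\begin{equation}\label{betasum}
\beta(\zeta)+\beta(\zeta^{-1})=T-d^2.
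\end{equation}

Now reduce modulo a prime $\mathfrak l$ of $\mathbb Z[\zeta]$ above $\ell$. Since $\ell\nmid d$, the root $\zeta$ still has order $d$, and $\lambda$ is a unit. The function $S_N(1;q)$ is a polynomial over $\mathbb Z$ divided by $(q)_N^2$, and the value of $(q)_N/(1-q/\zeta)$ at $\zeta$ is the unit $1/\lambda$. So taking the polar part at $\zeta$ commutes with reduction. Partial fractions over $\overline{\mathbb F}_\ell$ give
\begin{equation*}
\spt(n,N)=\sum_\omega Q_\omega(n)\omega^{-n},\qquad Q_\zeta(n)=\lambda(n+\beta(\zeta)).
\end{equation*}
Here each $\omega$ is a root of unity of order at most $N$, and each $Q_\omega(n)$ is a linear combination of binomial coefficients $\binom{n+i}i$.

The sequence $n\mapsto Q_\omega(An+B)\omega^{-An}$ lies in the generalized eigenspace of the shift operator with eigenvalue $\omega^{-A}$. Suppose that $\omega^A=\zeta^A$. As $\gcd(A,d)=1$, the order of $\omega$ is a multiple of $d$. It is less than $2d$, so it equals $d$, and then $\omega=\zeta$. Distinct generalized eigenspaces are independent, so the hypothesis forces $Q_\zeta(An+B)=0$ for all large $n$. Taking $\ell\mid n$ gives $B+\beta(\zeta)\equiv0\pmod{\mathfrak l}$. The same holds for $\zeta^{-1}$. Adding the two congruences and using \eqref{betasum} proves the theorem.
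\end{proof}

\begin{proof}[Proof of Corollary \ref{noandrews}]
Take $A=\ell\geq5$ in Theorem \ref{fixedN}. If $N\geq7$, the interval $(N/2,N]$ contains four consecutive integers. Either none is divisible by $\ell$, or two of them are congruent to $1,2$ or to $-1,-2$. In both cases two of them are prime to $\ell$ and have different squares modulo $\ell$. So no congruence holds.

For $N=1,\dots,6$ take $d=1,2,2,4,4,4$. The theorem requires
\begin{equation*}
2B\equiv0,\ 1,\ -2,\ 6,\ 1,\ -5\pmod\ell
\end{equation*}
respectively. For $(\ell,B)=(5,4),(7,5),(13,6)$ this leaves only $N=3$ and $\ell=5$. That case is excluded by $\spt(6k-2,3)=6k^3+3k^2$ with $k\equiv1\pmod5$.

For the lower bound, $A_N$ is divisible by every prime $d\neq\ell$ in $(N/2,N]$ outside at most two classes modulo $\ell$. The bound follows from the prime number theorem for arithmetic progressions. For the upper bound, Theorem \ref{super} gives $A_N\leq\ell^{v_\ell(L)+1}L\leq\ell NL$, and $\log L\sim N$.
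\end{proof}

The proof of Theorem \ref{rays} needs two lemmas. Let $\mathfrak j$ be the modular invariant and $\eta=q^{1/24}(q)_\infty$, and let a bar denote reduction modulo $\ell$. Let $K$ be the algebraic closure of $\mathbb F_\ell(\bar{\mathfrak j})$ inside $\bigcup_m\mathbb F_\ell((q^{1/m}))$. The second part of the next lemma is due to Voloch \cite{voloch}. The idea of proving it with automata is Thakur's \cite{thakur}.

\begin{lemma}\label{field}
Let $g$ be a weakly holomorphic modular form of weight $\kappa\in\frac12\mathbb Z$ on a congruence subgroup, with $\ell$-integral rational coefficients. Then $\bar g\in K$. Moreover, $q$ is transcendental over $K$.
\end{lemma}

\begin{proof}
A power of $h=g/\eta^{2\kappa}$ is a modular function with rational coefficients. Hence $\Psi(h,\mathfrak j)=0$ for some $\Psi\in\mathbb Z[X,Y]$ with coprime coefficients. Since $\bar\Psi\neq0$ and $\bar{\mathfrak j}$ is transcendental over $\mathbb F_\ell$, we get $\bar h\in K$. Applied to the Eisenstein series $E_{4(\ell-1)}\equiv1\pmod\ell$, this gives $\bar\eta\in K$. Thus $\bar g\in K$ in general.

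If $q$ were algebraic over $K$, then $(q)_\infty$ would be algebraic over $\mathbb F_\ell(q)$. By Christol's theorem \cite{ckmr}, the generalized pentagonal numbers would form an $\ell$-automatic set. But an infinite automatic set $x_1<x_2<\cdots$ cannot satisfy both $x_{i+1}/x_i\to1$ and $x_{i+1}-x_i\to\infty$; see \cite{cobham}.
\end{proof}

For the rest of the section, either $f=p$ and $\ell$ is any prime, or $f=\spt$ and $\ell\geq5$. We put $f(n)=0$ for $n<0$.

\begin{lemma}\label{separate}
Let $A_i>0$, $B_i$ and $c_i$ be finitely many integers, and put $\rho_i=(24B_i-1)/(24A_i)$. Suppose that $\sum_ic_if(A_ik+B_i)$ is eventually periodic in $k$ modulo $\ell$. Then, for every $\rho\in\mathbb Q$ and every $k\in\mathbb Z$,
\begin{equation}\label{group}
\sum_{i:\,\rho_i=\rho}c_if(A_ik+B_i)\equiv0\pmod\ell.
\end{equation}
\end{lemma}

\begin{proof}
Fix $k_0\in\mathbb Z$ and put $n_i=A_ik_0+B_i$. If $f=\spt$, assume for now that every $n_i\geq1$. We claim that, for a suitable $Q\in\mathbb N$, each of the series
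\begin{equation*}
g_i:=\sum_{k\equiv k_0\ (Q)}f(A_ik+B_i)q^{k+\rho_i}=\sum_{n\equiv n_i\ (A_iQ)}f(n)q^{(24n-1)/(24A_i)}
\end{equation*}
reduces to an element of $K$.

Restricting a Fourier series to a progression of exponents amounts to taking a linear combination of its rational translates. So if $f=p$, then $g_i$ is a weakly holomorphic form of weight $-1/2$ for every $Q$, and Lemma \ref{field} applies.

If $f=\spt$, we use the standard device of an auxiliary prime, as in \cite{rolen}. Choose a prime $Q_0\equiv-1\pmod{8\prod_i(24n_i-1)}$, and put $Q=\ell Q_0$. By quadratic reciprocity, every $1-24n_i$ is a non-residue modulo $Q_0$. Hence the progression $n\equiv n_i\pmod{A_iQ}$ misses the non-holomorphic part of \eqref{mock}, and the restriction of \eqref{mock} to it is weakly holomorphic. On this progression $24n-1$ is constant modulo $\ell$. Since $12$ is invertible modulo $\ell$, the claim follows from Lemma \ref{field} and the case $f=p$.

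Put $G_\rho=\sum_{\rho_i=\rho}c_i\bar g_i\in K$. By hypothesis, $\sum_\rho q^{-\rho}G_\rho\in\mathbb F_\ell(q)$. Let $w=q^{1/m}$, where $m$ is a common denominator of the $\rho_i$. As $w$ is transcendental over $K$,
\begin{equation*}
K[w,w^{-1}]\cap\mathbb F_\ell(w)=\mathbb F_\ell[w,w^{-1}],
\end{equation*}
and so each $G_\rho$ lies in $\mathbb F_\ell$. It has no constant term, because $24n-1\neq0$. Thus $G_\rho=0$, which gives \eqref{group} at $k_0$.

This completes the proof for $f=p$. For $f=\spt$ it proves \eqref{group} for all large $k$. We may then apply the same argument to the sum in \eqref{group} by itself. In that sum $24n_i-1=24A_i(k_0+\rho)$. So either all $n_i\geq1$ and the argument applies, or all $n_i\leq0$ and every term vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rays}]
Let $G(q)=\sum_nf(n)q^n$, and let $f(n,N)$ be the corresponding finite analogue. We first show that
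\begin{equation}\label{expand}
\sum_nf(n,N)q^n=\sum_{j\geq0}(-1)^jq^{jN+j(j+1)/2}\frac{G(q)}{(q)_j}-\sum_{j\geq1}q^{jN}H_j(q),
\end{equation}
where the $H_j\in\mathbb Z[[q]]$ are rational functions independent of $N$. By Euler's identity, the first sum is $(q^{N+1})_\infty G(q)$. So for $f=p$ we may take $H_j=0$. For $f=\spt$, by \eqref{sptgf}, we must subtract
\begin{equation*}
\frac1{(q)_N}\sum_{k>N}\frac{q^k(q)_{k-1}}{1-q^k}=\sum_{i\geq1}\frac{xq^i(xq)_{i-1}}{1-xq^i},\qquad x=q^N.
\end{equation*}
Expanding in $x$ by the $q$-binomial theorem and summing over $i$ gives
\begin{equation*}
H_j(q)=\sum_{r=0}^{j-1}\frac{(-1)^rq^{r(r+1)/2+(r+1)(j-r)}}{(q^{j-r})_{r+1}}.
\end{equation*}
This proves \eqref{expand}. The coefficients of each $H_j$ are eventually periodic modulo $\ell$.

Suppose now that $f(ak+b,ck+e)$ is eventually periodic modulo $\ell$. Put
\begin{equation*}
a_j=a-jc,\qquad b_j=b-je-j(j+1)/2.
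\end{equation*}
Let $J$ be the largest index with $a_J>0$. Since $a>c$, we have $J\geq1$. Take $n=ak+b$ and $N=ck+e$ in \eqref{expand}. For large $k$, the terms with $a_j<0$ contribute nothing, and a term with $a_j=0$ contributes a constant. Therefore
\begin{equation*}
\sum_{j=0}^J(-1)^j\,[q^{a_jk+b_j}]\frac{G(q)}{(q)_j}
\end{equation*}
is eventually periodic modulo $\ell$. Apply $J$ times the backward difference in $k$ with step $D=J!$. With the polynomials
\begin{equation*}
\sum_y\pi_j(y)q^y:=\frac{(1-q^{a_jD})^J}{(q)_j}\in\mathbb Z[q]\qquad(0\leq j\leq J),
\end{equation*}
we find that the finite sum
\begin{equation}\label{finite}
\sum_{j=0}^J\sum_y(-1)^j\pi_j(y)f(a_jk+b_j-y)
\end{equation}
is eventually periodic modulo $\ell$.

Let $n_1=0$ if $f=p$, and $n_1=1$ if $f=\spt$, so that $f(n_1)=1$. For each $k\in\mathbb Z$, apply Lemma \ref{separate} to \eqref{finite} with $\rho=(24n_1-1)/(24a_1)-k$. This selects the terms whose argument $n=a_jk+b_j-y$ satisfies
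\begin{equation}\label{select}
24n-1=\frac{a_j}{a_1}(24n_1-1).
\end{equation}
For $j\geq2$ we have $0<a_j<a_1$. The right-hand side of \eqref{select} then lies strictly between $-1$ and $23$, so there is no solution. For $j=1$ the solution is $n=n_1$. For $j=0$ there is at most one solution, and it does not depend on $k$. Hence there are integers $\mu$ and $n_0$ such that
\begin{equation*}
\pi_1(a_1k+b_1-n_1)\equiv\mu\,\pi_0(a_0k+b_0-n_0)\pmod\ell\qquad\text{for all }k\in\mathbb Z.
\end{equation*}

Multiply by $x^k$ and sum over $k$. The right-hand side becomes a constant multiple of $x^m(1-x^D)^J$ for some $m\in\mathbb Z$. For the left-hand side, note that
\begin{equation*}
\sum_y\pi_1(y)q^y=(1+q+\dots+q^{a_1-1})\frac{(1-q^{a_1D})^J}{1-q^{a_1}}.
\end{equation*}
It therefore becomes $x^{m'}(1-x^D)^J/(1-x)$ for some $m'\in\mathbb Z$. So $1/(1-x)$ is a monomial in $\mathbb F_\ell(x)$, a contradiction.
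\end{proof}

\section{Concluding Remarks}\label{cr}

We have not settled the remaining question of \cite{dems} on the rank and crank, namely whether they can be realized on ordinary partitions. Example \ref{excrank} has negative coefficients, so the distribution of the finite crank cannot be realized without signs for every $N$. The number of parts and the balance are statistics on ordinary partitions which explain the congruences of Theorem \ref{dyson}, but their distributions are different.

Nor have we classified all congruences for fixed $N$. Since $\spt(n,N)$ is periodic modulo $\ell$, every value divisible by $\ell$ starts one. Corollary \ref{noandrews} determines the order of magnitude of $\log A_N$. Is $\log A_N\sim N$?

Theorem \ref{KRspt} shows that the zeros of $\spt(n,N)$ at $n=-1,\dots,-(N-1)$ have multiplicity exactly two when $N\geq5$ is prime. We do not know whether this holds for all $N$.

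Finally, Theorem \ref{main} compares two counts of the same partitions, but our proof goes through expansions at roots of unity. A combinatorial proof would be very welcome.

\end{document}
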